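\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{On the number of dark points of a translation surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a translation surface of genus $g\ge2$ all but finitely many light sources leave at most $32(g-1)^{3/2}$ points dark, and that the exponent $3/2$ is optimal. For a flat torus with absorbing points we prove a sharp bound for every source and in every dimension. In particular, the largest number of points that $m$ point absorbers can hide from a lamp in a rectangular mirror room has order $m^{3/2}$.
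\end{abstract}
\maketitle

\section{Introduction}
How many points can stay dark when a lamp is lit on a flat surface? The question grew out of the illumination problem of Straus and Klee \cite{Kl}, which asks whether the light emitted at one point of a mirrored polygon reaches every other point. Tokarsky showed that it need not \cite{To}. Rational polygons unfold to translation surfaces, and the problem of classifying and counting dark points has since been studied in that setting.

Hubert, Schmoll and Troubetzkoy proved that on a lattice surface each source has finitely many dark points, and they found a surface on which every source has one \cite{HST}. Leli\`evre, Monteil and Weiss proved finiteness on all translation surfaces \cite{LMW}. Their argument rests on the work of Eskin, Mirzakhani and Mohammadi \cite{EM,EMM} and gives no bound on the number of dark points. Wolecki deduced that a rational polygon has finitely many dark pairs \cite{Wo}.

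If the surface does not cover a torus, a theorem of Apisa and Wright \cite{AW} implies a bound linear in the genus for all but finitely many sources. For torus covers we know of no bound in the literature. The recent polygonal constructions of de Winter and Tokarsky are also linear: they give rooms with $12n$ sides and $n$ pairwise dark points \cite{dWT}.

In this article we determine the order of growth, and it is not linear. On every surface of genus $g$, all but finitely many sources have $O(g^{3/2})$ dark points (Theorem \ref{t1}), and this order is attained (Theorem \ref{t2}). On a torus with absorbing points we obtain the sharp order with no exceptional source, in every dimension (Theorem \ref{t3}). In higher genus our bound does not cover the finitely many exceptional sources.

Apart from a finite set, the dark pairs form complex curves in the square of the surface, each with a slope. We bound their total degree by three different methods. For slopes other than $\pm1$ we reduce to an inequality on the number of congruence classes inside a set of given density. For slope $-1$ we adapt Weil's trace argument for correspondences. For slope $1$ we combine the Eskin--Kontsevich--Zorich formula with Artin's induction theorem.

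The exponent $3/2$ also appears in a construction of Alon, Ruzsa and Solymosi of many points lying on four pencils of lines \cite{ARS}. For that problem incidence geometry gives the upper exponent $11/6$ \cite{RW}. We do not use incidence bounds.

\section{Background material}
\subsection{Dark points}
A \emph{translation surface} is a compact connected Riemann surface $M$ of genus $g\ge1$ with a holomorphic one-form $\omega\ne0$ and a non-empty finite set $\Sigma$ containing the zeros of $\omega$. The other points of $\Sigma$ are \emph{marked points}. Let $2\pi k_p$ be the cone angle at $p$, and put
$$m:=\sum_{p\in\Sigma}k_p=2g-2+\#\Sigma .$$
If there are no marked points, then $m\le 4g-4$.

A \emph{trajectory} is a straight segment in $M\setminus\Sigma$. Distinct points $x,y\notin\Sigma$ form a \emph{dark pair} if no trajectory joins them. We then call $y$ a \emph{dark point} of the \emph{source} $x$.

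An irreducible compact complex curve $N\subset M\times M$ is a \emph{dark curve} of \emph{slope} $\mu\in\R\setminus\{0\}$ if $\pr_2^*\omega=\mu\pr_1^*\omega$ on $N$ and all but finitely many points of $N$ are dark pairs. Its \emph{degree} is the degree of $\pr_1$ on $N$.

\begin{known}[{\cite[Theorem 2 and Section 5]{LMW}}]\label{A}
There are finitely many dark curves, and they contain all but finitely many dark pairs.
\end{known}

We call $M$ a \emph{torus cover} if the absolute periods of $\omega$ form a lattice. The next statement combines \cite[Section 3]{AW} with the finiteness of the set of periodic points \cite{EFW}. It is proved there for all finitely blocked pairs, and these include the dark pairs.

\begin{known}\label{B}
Suppose that $M$ is not a torus cover. There are a finite set $E\subset M$, a translation covering $M\to M_{\min}$ onto a surface of genus at least two, and a map $M_{\min}\to Q$ of degree at most two, such that two points forming a dark pair either both lie in $E$ or have the same image in $Q$.
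\end{known}

\subsection{Cylinders and Lyapunov exponents}
For a translation surface $S$, let $a_S(R)$ be the total area of the maximal cylinders of circumference at most $R$. This is not affected by marking points. Given a direction, let $S_t$ be obtained by stretching it by $e^t$ and the perpendicular direction by $e^{-t}$. Let $s_i(t)$ be the singular values of the identity map of $H^1(S;\C)$, from the Hodge norm of $S$ to that of $S_t$. They satisfy $e^{-t}\le s_i(t)\le e^t$ \cite{Fo}.

\begin{known}\label{C}
The limit
$$c(S):=\lim_{L\to\infty}\frac1{\pi L}\int_0^L a_S(e^t)e^{-2t}\,dt$$
exists, and for almost every direction
$$\lim_{t\to\infty}\frac1t\sum_i\log^+s_i(t)=\frac1{12}\sum_{p}\Big(k_p-\frac1{k_p}\Big)+\frac{\pi^2}{3}c(S).$$
\end{known}

This is the formula of Eskin, Kontsevich and Zorich \cite{EKZ} for the orbit closure of $S$, whose regularity hypothesis was verified in \cite{AMY}. The two limits are identified with the invariants of the orbit closure by \cite[Theorem 2.12]{EMM}, applied with area weights, and by \cite{CE}. For a torus, $c=3/\pi^2$.

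\section{Statements of results}

\begin{theorem}\label{t1}
On every translation surface, all but finitely many sources have at most $4m^{3/2}$ dark points. For a surface of genus $g$ without marked points, this is at most $32(g-1)^{3/2}$.
\end{theorem}

The exponent cannot be lowered.

\begin{theorem}\label{t2}
For each $g\ge3$ there is a translation surface of genus $g$ without marked points on which all but finitely many sources have at least
$$\frac{(n-1)n(2n-1)}{3}=\Big(\frac{4\sqrt2}{3}+o(1)\Big)g^{3/2}$$
dark points. Here $n$ is the largest even integer with $n^2\le2g-2$.
\end{theorem}

Next let $P$ be a finite subset of $\R^d/\Z^d$. We say that $y\ne x$ is dark from $x$ if every segment from $x$ to $y$ has a point of $P$ in its interior.

\begin{theorem}\label{t3}
For each $d\ge2$ there is a constant $C_d$ such that, for every set $P\subset\R^d/\Z^d$ of $m$ points, every source has at most $C_d\,m^{1+1/d}$ dark points. The exponent is optimal.
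\end{theorem}

\begin{corollary}\label{c4}
Consider a rectangular room with mirrored walls, in which light is absorbed at the corners and at $m$ further points. The largest possible number of dark points of a source has order $m^{3/2}$ as $m\to\infty$.
\end{corollary}

Theorem \ref{t3} and its corollary are proved in Section \ref{s:gen}. They do not depend on Theorems \ref{A}--\ref{C}.

\section{Congruence classes in a set of given measure}
Fix $d\ge2$. Let $\Omega=\prod_\ell\Omega_\ell$, a product over all primes, be either $\widehat\Z^d=\prod_\ell\Z_\ell^d$ or its subset of \emph{primitive} vectors, those divisible by no prime. We give $\Omega$ the uniform probability measure, written $|\cdot|$.

A \emph{class of modulus $q$} is a non-empty set of the form $\{w\in\Omega:w\equiv w_0 \bmod q\}$. Let $\nu(q)$ be the number of these classes; each has measure $1/\nu(q)$. In the two cases $\nu(q)$ equals $q^d$ and $q^d\prod_{\ell\mid q}(1-\ell^{-d})$. Thus $\nu$ is multiplicative and $q^d/2\le\nu(q)\le q^d$.

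\begin{lemma}\label{l:convex}
Let $F\ge0$ be a convex function on $[0,\infty)$ which vanishes near $0$. Let $f\ge0$ be locally constant on $\Omega$, and put $I=\int f$. Then
$$\sum_YF\big(|Y|\min_Yf\big)\le\sum_{q\ge1}\nu(q)\,F\big(I/\nu(q)\big),$$
where $Y$ runs over the classes of all moduli.
\end{lemma}

\begin{proof}
We first work on one factor $\Omega_\ell$, with the powers of $\ell$ as moduli. Put
$$F_\ell(t):=\sum_{j\ge0}\nu(\ell^j)F\big(t/\nu(\ell^j)\big).$$
We may assume $I>0$. Any two classes are nested or disjoint. Splitting each superlevel set of $f$ into its maximal classes gives finitely many classes $Z_\alpha$ and numbers $c_\alpha>0$ such that
$$f=\sum_\alpha c_\alpha 1_{Z_\alpha},\qquad \min_Yf=\sum_{Z_\alpha\supset Y}c_\alpha\quad\text{for every class }Y.$$
The weights $w_\alpha=c_\alpha|Z_\alpha|/I$ add up to one, so Jensen's inequality gives
$$\sum_YF\big(|Y|\min_Yf\big)\le\sum_\alpha w_\alpha\sum_{Y\subset Z_\alpha}F\big(I|Y|/|Z_\alpha|\big).$$
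The classes lying $j$ levels below $Z_\alpha$ have equal measure, and there are at least $\nu(\ell^j)$ of them. By convexity $n\mapsto nF(I/n)$ is non-increasing. Hence each inner sum is at most $F_\ell(I)$, which settles the case of one prime.

In general it suffices to sum over the moduli composed of finitely many primes, including those on which $f$ depends. Let $\ell$ be one of them and write $Y=Y_\ell\times Y'$. For fixed $Y'$, apply the first case to the function $w\mapsto|Y'|\min_{Y'}f(w,\cdot)$ on $\Omega_\ell$. The sum over $Y_\ell$ is at most
$$F_\ell\Big(|Y'|\int\min_{Y'}f(w,\cdot)\,dw\Big)\le F_\ell\Big(|Y'|\min_{Y'}\int f(w,\cdot)\,dw\Big).$$
The function $F_\ell$ is again convex and vanishes near $0$. The lemma follows by induction on the number of primes.
\end{proof}

\begin{corollary}\label{c:count}
Let $f\ge0$ be locally constant and integer valued, let $\varepsilon>0$, and put $U=\varepsilon^{-1}\int f$. Then
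$$\sum_{|Y|\ge\varepsilon}\min_Yf\le4U^{1+1/d}.$$
For $\Omega=\widehat\Z^2$ the bound is $2U^{3/2}$.
\end{corollary}

\begin{proof}
Apply the lemma to $f/\varepsilon$ and $F(t)=(2t-1)_+$. Since $\min_Yf$ is an integer, $F(|Y|\min_Yf/\varepsilon)\ge\min_Yf$ whenever $|Y|\ge\varepsilon$. The sum is therefore at most
$$\sum_q(2U-\nu(q))_+\le2U(4U)^{1/d}\le4U^{1+1/d}.$$
If $\nu(q)=q^2$, comparison with an integral gives $\frac23(2U)^{3/2}\le2U^{3/2}$.
\end{proof}

\section{Dark curves of torus covers}
Until the proof of Theorem \ref{t1} we assume that $M$ is a torus cover. Let $\Lambda$ be its lattice of absolute periods and let $\pi:M\to T=\C/\Lambda$ be the resulting covering, of degree $D$. Note that $\pi$ is surjective on first homology. Put $B=\pi(\Sigma)$ and
$$\sigma(z):=\sum_{p\in\Sigma,\ \pi(p)=z}k_p,\qquad\text{so that}\quad\sum_z\sigma(z)=m.$$
We write $T[n]$ for the $n$-torsion subgroup.

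Let $V$ be the local system on $T\setminus B$ whose fibre $V_\xi$ has the points of $\pi^{-1}(\xi)$ as a basis. Let $V^0\subset V$ consist of the vectors with coordinate sum zero. The monodromy is finite, so both local systems are semisimple.

\begin{lemma}\label{l:ram}
Let $\phi(w)=z+nw$, with $z\in T$ and $n$ a non-zero integer. The pull-back of $\pi$ by $\phi$ is connected. Every irreducible constituent of $\phi^*V^0$ has non-trivial monodromy around some point of $\phi^{-1}(B)$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $\pi_1(T\setminus B)\to\pi_1(T)$. Its orbits on a fibre define an unbranched cover of $T$ through which $\pi$ factors. This cover is trivial because $\pi$ is surjective on homology. So $K$ is transitive on the fibre and fixes no non-zero vector of $V^0$. The map $\phi$ identifies $K$ with the corresponding kernel for $T\setminus\phi^{-1}(B)$, which is generated by the conjugates of the loops around the punctures. Both claims follow.
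\end{proof}

Let $N$ be a dark curve of slope $\mu$. On the normalization of $N$, the periods of $\pr_1^*\omega$ and of $\pr_2^*\omega$ form subgroups of finite index in $\Lambda$. Hence $\mu$ is rational, say $\mu=u/v$ in lowest terms with $v>0$. The map $(x,y)\mapsto v\pi(y)-u\pi(x)$ has zero derivative on $N$. So $N$ lies over a curve
$$\Theta=\{(\xi,\eta)\in T\times T:\ v\eta-u\xi=h\},\qquad h\in T,$$
which we call its \emph{shadow}. The shadow is connected: it is a translate of the image of $w\mapsto(vw,uw)$.

Fix a shadow $\Theta$ and let $\cN_\Theta$ be the union of the dark curves over it. For $(\xi,\eta)\in\Theta$ with $\xi,\eta\notin B$, let $R:V_\xi\to V_\eta$ be the matrix with entry $1$ at $(x,y)$ if $(x,y)\in\cN_\Theta$, and $0$ otherwise. Over such points $\cN_\Theta$ is a union of components of an unbranched cover of $\Theta$. Thus $R$ commutes with parallel transport along $\Theta$.

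By Lemma \ref{l:ram}, all row and column sums of $R$ are equal to one integer $\rho\ge1$. In particular $R$ maps $V^0$ into $V^0$. The degree of $\cN_\Theta$ is $v^2\rho$.

\subsection{Slopes other than $\pm1$}
We will compose $R$ with itself along chains $\xi_0,\dots,\xi_n$ with $(\xi_j,\xi_{j+1})\in\Theta$. If $\mu\ne\pm1$, we fix $z$ with $(z,z)\in\Theta$ and take
$$\xi_j(w)=z+v^{n-j}u^jw,\qquad w\in T.$$
If $\mu=1$ we take $\xi_j(w)=w+jh$.

\begin{lemma}\label{l:nil}
Suppose that $\mu\ne\pm1$, or that $\mu=1$ and $h$ has infinite order. For large $n$ the composition of the matrices $R$ along the chain vanishes on $V^0$.
\end{lemma}

\begin{proof}
Off a finite set, the composition is a morphism of local systems $\xi_0^*V^0\to\xi_n^*V^0$. If it is not zero, the two have a common irreducible constituent $W$. Let $X$ be the set of points around which $W$ has non-trivial monodromy. By Lemma \ref{l:ram}, $X$ is not empty, and both $\xi_0$ and $\xi_n$ map it into $B$.

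If $\mu=1$ this gives $B\cap(B-nh)\ne\emptyset$, which fails for large $n$.

Suppose $\mu\ne\pm1$. Translations by $T[|u|^n]$ preserve $\xi_n^*V^0$, so they permute the isomorphism classes of its constituents. There are fewer than $D$ of these. Thus $X$ is invariant under a subgroup of index less than $D$ in $T[|u|^n]$. Since $u$ and $v$ are coprime, $\xi_0$ is injective on each coset of this subgroup. Therefore $|u|^{2n}\le D\,\#B$. Exchanging the two ends of the chain gives $v^{2n}\le D\,\#B$. As $\max(|u|,v)\ge2$, this fails for large $n$.
\end{proof}

\begin{proposition}\label{p:other}
The dark curves of slope different from $\pm1$ have total degree at most $2m^{3/2}$. If a dark curve has slope $1$, then $h$ has finite order.
\end{proposition}

\begin{proof}
Suppose $\mu\ne\pm1$ and $(z,z)\in\Theta$. For small $s\in\C\setminus\{0\}$ let $\iota_s:V_{z+s}\to V_{z+\mu s}$ be parallel transport. If $\mu>0$ we use the radial path. If $\mu<0$ we use the spiral $z+s|\mu|^\tau e^{i\pi\tau}$, $0\le\tau\le1$. Let $R_s$ be the matrix $R$ at $(z+s,z+\mu s)$, and put $S_s=\iota_s^{-1}R_s$.

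The endomorphisms $S_s$ commute with parallel transport near $z$, so $S_{\mu s}\iota_s=\iota_sS_s$. It follows that
$$R_{\mu^{n-1}s}\cdots R_s=\iota_{\mu^{n-1}s}\cdots\iota_s\,S_s^{\,n}.$$
By Lemma \ref{l:nil}, $S_s$ is nilpotent on $V^0$. It acts on the constant vectors by $\rho$. Hence $\tr S_s=\rho$. This means that exactly $\rho$ points $x\in\pi^{-1}(z+s)$ satisfy $(x,\iota_sx)\in\cN_\Theta$.

Choose $s$ so that all points of $\cN_\Theta$ over $(z+s,z+\mu s)$ are dark pairs. Each $x\in\pi^{-1}(z+s)$ is close to some $p\in\pi^{-1}(z)$, and exactly $k_p$ such points are close to a given $p$. If $\mu>0$, or if $p\notin\Sigma$, a short trajectory joins $x$ to $\iota_sx$. We conclude that $\mu<0$ and $\rho\le\sigma(z)$.

Write $b=v$ and $a=v-u$, so that $0<b<a$ and $\gcd(a,b)=1$. The points $z$ with $(z,z)\in\Theta$ form a coset $\Gamma$ of $T[a]$, and the triple $(a,b,\Gamma)$ determines $\Theta$. We have shown that
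\begin{equation}\label{e:deg}
\deg\cN_\Theta\le b^2\min_\Gamma\sigma .
\end{equation}

We now sum over the shadows. Let $L$ be a common multiple of the integers $a$ that occur. Each $\Gamma$ lies in a coset of $T[L]$. Fix one such coset, let $m'$ be the sum of $\sigma$ over it, and identify it with $\Z^2/L\Z^2$. Then $\sigma$ becomes a function on $\widehat\Z^2$ with integral $m'/L^2$.

The set $\Gamma$ becomes a class of modulus $L/a$. It is the union of $b^2$ classes of modulus $q=Lb/a<L$. Such a class determines $(a,b,\Gamma)$, because $b/a=q/L$. So the right sides of \eqref{e:deg} add up to at most $\sum_{|Y|\ge L^{-2}}\min_Y\sigma$. By Corollary \ref{c:count} this is at most $2m'^{3/2}$. The numbers $m'$ add up to at most $m$, which proves the first claim.

Finally suppose that $\mu=1$ and that $h$ has infinite order. Lift $h$ to $\hat h\in\C$ and take $n$ as in Lemma \ref{l:nil}. Choose $\xi$ such that the segment from $\xi$ to $\xi+n\hat h$ misses $B$ and all points of $\cN_\Theta$ over $(\xi,\xi+h)$ are dark pairs. Let $\iota$ be parallel transport by $\hat h$ along this segment. As above, $\iota^{-1}R$ has trace $\rho\ge1$. So some pair $(x,\iota x)$ is dark, although a lift of the segment joins its two points. This is a contradiction.
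\end{proof}

\subsection{Slope $-1$}
The computation of the self-intersection in the next proof is a case of the Camacho--Sad index formula \cite{CS}.

\begin{proposition}\label{p:minus}
The dark curves of slope $-1$ have total degree at most $m/4+m\sqrt{2g-2}/8$.
\end{proposition}

\begin{proof}
Let $\cN$ be their union and $e$ its degree. Comparing areas shows that the second projection also has degree $e$. The correspondence $\cN$ acts on $H^1(M;\R)$, and its transpose acts as the adjoint for the Hodge inner product. Both act by $-e$ on the plane spanned by $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$. Let $A$ be the action of $\cN$ on the orthogonal complement, which has dimension $2g-2$.

Write $\Delta$ for the diagonal and $\|\cdot\|$ for the Hilbert--Schmidt norm. The standard intersection formulas for correspondences \cite[Section 11.5]{BL} give
\begin{equation}\label{e:int}
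\begin{aligned}
\cN\cdot\Delta&=2e-\tr(\cN\mid H^1)=4e-\tr A,\\
\cN\cdot\cN&=2e^2-\tr(\cN\cN^t\mid H^1)=-\|A\|^2.
\end{aligned}
\end{equation}

The form $\pr_1^*\omega+\pr_2^*\omega$ vanishes on $\cN$. Near a point $(p,p')\in\cN$ it equals $d(\zeta^k+\eta^l)$ in suitable coordinates, where $k=k_p$ and $l=k_{p'}$. So $\cN$ is locally a union of branches of the reduced curve $\zeta^k+\eta^l=0$.

If $(p,p)\in\cN$ with $p\notin\Sigma$, then $\cN$ contains the pairs $(p+s,p-s)$ for all small $s$, and these are not dark. Thus $\cN$ meets $\Delta$ only over $\Sigma$. The multiplicity at $(p,p)$ is at most $k_p$, so $\cN\cdot\Delta\le m$.

The local primitives $\zeta^k+\eta^l$ all vanish on $\cN$. They therefore glue to a holomorphic function on a neighbourhood of $\cN$. Its divisor is $\cN+\cN'$, where $\cN'$ consists of the local branches not contained in $\cN$. Hence $\cN\cdot\cN=-\cN\cdot\cN'$.

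The curve $\zeta^k+\eta^l=0$ has $\delta=\gcd(k,l)$ branches, and any two meet with multiplicity $kl/\delta^2$. If $r$ of them lie in $\cN$, the point contributes $r(\delta-r)kl/\delta^2\le kl/4$ to $\cN\cdot\cN'$. It contributes nothing unless $p,p'\in\Sigma$. Summing gives $\|A\|^2\le m^2/4$. By \eqref{e:int},
$$4e\le m+\tr A\le m+\sqrt{2g-2}\,\|A\|\le m+\tfrac12m\sqrt{2g-2}.\qedhere$$
\end{proof}

\subsection{Slope $1$}
Here the term $4e$ is absent from the Lefschetz formula, so we count cylinders instead of fixed points.

\begin{proposition}\label{p:plus}
The dark curves of slope $1$ have total degree at most $m\sqrt{2g-2}$.
\end{proposition}

Let $\cN$ be their union and $e$ its degree. By Proposition \ref{p:other} the corresponding elements $h$ generate a finite subgroup of $T$. Let $T'$ be the quotient of $T$ by this subgroup, and let $B'$ be the image of $B$. Then $\cN\subset M\times_{T'}M$.

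Let $G$ be the monodromy group of $M\to T'$, acting on a regular fibre $\Phi$. Let $\tau_\beta\in G$ be a local monodromy at $\beta\in B'$. For an irreducible character $\chi$ of $G$, with representation $V_\chi$, put
$$r(\chi):=\sum_{\beta\in B'}\rank(\tau_\beta-1\mid V_\chi).$$
Call $\gamma\in G$ a \emph{cylinder element} if it is conjugate to the monodromy along a cylinder of $T'\setminus B'$.

\begin{lemma}\label{l:ekz}
Let $\psi=\sum_\chi c_\chi\chi$ be a class function on $G$ which vanishes at all powers of all cylinder elements. Then the coefficient of the trivial character satisfies
$$|c_1|\le\sum_{\chi\ne1}|c_\chi|\,r(\chi).$$
\end{lemma}

\begin{proof}
Let $\widehat M\to T'$ be the Galois closure. We express the three terms of Theorem \ref{C}, for the surfaces $\widehat M/C$ with $C$ a subgroup of $G$, as linear functionals of the permutation character $\varphi_C$ of $G/C$. Fix a direction for which the theorem holds for all these surfaces.

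\emph{The exponents.} The group $G$ acts isometrically for all the Hodge norms of $\widehat M_t$. Let $\lambda(\chi)$ be the limit of $t^{-1}\sum\log^+s_i(t)$, with the singular values taken on $\operatorname{Hom}_G(V_\chi,H^1(\widehat M;\C))$. We take the limit along a sequence of times for which it exists for every $\chi$.

For $\chi\ne1$ this space has dimension $r(\chi)$, by the Chevalley--Weil formula. So $0\le\lambda(\chi)\le r(\chi)$, while $\lambda(1)=1$. Extend $\lambda$ linearly. Since $H^1(\widehat M/C)=H^1(\widehat M)^C$, the left side in Theorem \ref{C} is $\lambda(\varphi_C)$.

\emph{The cone points.} Put $\kappa(\chi)=\frac12\sum\theta(1-\theta)$, summing over all $\beta$ and all eigenvalues $e^{2\pi i\theta}$ of $\tau_\beta$ on $V_\chi$, with $0\le\theta<1$. Then $0\le\kappa(\chi)\le r(\chi)/8$. Extend $\kappa$ linearly. In a permutation representation a cycle of length $k$ contributes $(k-1/k)/12$. So the sum over the cone points is $\kappa(\varphi_C)$.

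\emph{The cylinders.} Orient each cylinder of $T'\setminus B'$, and split the integral defining $c(T')=3/\pi^2$ according to the conjugacy class of the monodromy. Passing to a subsequence of $L$ and normalizing, we obtain a probability measure $P$ on the conjugacy classes of cylinder elements.

A cycle of length $k$ of the monodromy on $G/C$ gives a cylinder of $\widehat M/C$ whose area and circumference are both multiplied by $k$. Its contribution to $c$ is thus multiplied by $k/k^2$. The shift of $t$ by $\log k$ does not affect the limit, because $a_{T'}(e^t)e^{-2t}$ is bounded. Since $\sum_{j:\,k\mid j}k/j^2=\pi^2/(6k)$, we get
$$\frac{\pi^2}3c(\widehat M/C)=\mathcal C(\varphi_C),\qquad\text{where}\quad \mathcal C(\varphi):=\frac6{\pi^2}\sum_{j\ge1}\frac1{j^2}\int\varphi(\gamma^j)\,dP(\gamma).$$

Theorem \ref{C} now says that $\lambda-\kappa=\mathcal C$ on every $\varphi_C$. By Artin's theorem \cite[Section 13.1]{Se}, these characters span the class functions invariant under $\gamma\mapsto\gamma^j$ for all $j$ prime to $\#G$. Let $\bar\psi(\gamma)$ be the average of $\psi(\gamma^j)$ over these $j$ modulo $\#G$. Then $\bar\psi$ is such a function, and it vanishes at the powers of the cylinder elements. Therefore $(\lambda-\kappa)(\bar\psi)=\mathcal C(\bar\psi)=0$.

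The averaging replaces each $\chi$ by the mean of its Galois conjugates, and these have the same value of $r$. Finally $(\lambda-\kappa)(1)=1$, and $|(\lambda-\kappa)(\chi)|\le r(\chi)$ for $\chi\ne1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:plus}]
Let $A$ be the indicator matrix of $\cN\cap(\Phi\times\Phi)$. It commutes with $G$ and has row sums $e$. Write
$$\C^\Phi=\bigoplus_\chi V_\chi\otimes\C^{n_\chi},\qquad A=\bigoplus_\chi1\otimes A_\chi .$$
Then $n_1=1$ and $A_1=e$. The function $\psi(\gamma):=\tr(A\gamma)$ equals $\sum_\chi(\tr A_\chi)\chi(\gamma)$.

Let $\gamma$ be a cylinder element. Move the base point to a point of the corresponding cylinder over which all points of $\cN$ are dark pairs. For every $x\in\Phi$ and every integer $j$, the points $x$ and $\gamma^jx$ coincide or are joined by a trajectory. So they do not form a point of $\cN$, and $\psi(\gamma^j)=0$. Lemma \ref{l:ekz} and the Cauchy--Schwarz inequality give
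\begin{equation}\label{e:cs}
e\le\sum_{\chi\ne1}r(\chi)\sqrt{n_\chi}\,\|A_\chi\|\le\Big(\sum_\chi n_\chi r(\chi)\Big)^{1/2}\Big(\sum_\chi r(\chi)\|A_\chi\|^2\Big)^{1/2}.
\end{equation}

The first sum on the right is $2g-2$, by the Riemann--Hurwitz formula. For the second, let $\Pi_\beta$ be the orthogonal projection of $\C^\Phi$ onto the image of $\tau_\beta-1$. It commutes with $A$, so
$$\sum_\chi r(\chi)\|A_\chi\|^2=\sum_\beta\|\Pi_\beta A\Pi_\beta\|^2.$$
The image of $\Pi_\beta$ is supported on the points moved by $\tau_\beta$. Let $m_\beta$ be their number, so that $\sum m_\beta\le m$. The entries of $A$ are $0$ or $1$, hence $\|\Pi_\beta A\Pi_\beta\|\le m_\beta$. The second sum in \eqref{e:cs} is therefore at most $m^2$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose first that $M$ is not a torus cover. By the Riemann--Hurwitz formula, the map $M\to Q$ of Theorem \ref{B} has degree at most $2g-2\le m$. So every source outside $E$ has at most $m$ dark points.

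If $M$ is a torus cover, Theorem \ref{A} shows that for all but finitely many sources the number of dark points is at most the total degree of the dark curves. By Propositions \ref{p:other}, \ref{p:minus} and \ref{p:plus}, this is at most
$$2m^{3/2}+\frac m4+\frac98\,m\sqrt{2g-2}\le4m^{3/2}.$$
Without marked points $m\le4(g-1)$, which gives the second claim.
\end{proof}

Blocking all segments at a fixed rational fraction of their length is a known device; see the examples in \cite[Section 6]{LMW}. We use all fractions with a given denominator at once.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $T=\R^2/\Z^2$. Let $M$ be a double cover of $T$ branched over a set $B\supset T[n]$ of $2g-2$ points. It has genus $g$, and each point of $B$ lifts to a zero of $\omega$.

For $0<b<n$ consider the curve $(n-b)\xi+b\eta=0$ in $T\times T$. If $\tilde\xi,\tilde\eta\in\R^2$ are lifts of a point of this curve, then
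$$\Big(1-\frac bn\Big)\tilde\xi+\frac bn\,\tilde\eta\in\frac1n\Z^2 .$$
Thus every segment from $\xi$ to $\eta$ meets $B$, and no trajectory on $M$ joins a point over $\xi$ to a point over $\eta$.

For each $\xi$ there are $b^2$ such points $\eta$. The curves for different $b$ have different negative slopes. So they meet each other, the diagonal and $T\times B$ in finite sets. All but finitely many sources on $M$ therefore have at least $2\sum_{b<n}b^2=(n-1)n(2n-1)/3$ dark points.
\end{proof}

The exceptional sources in Theorem \ref{t1} come from isolated dark pairs, to which the arguments on correspondences do not apply. For $g\ge2$ we do not know whether they also have $O(m^{3/2})$ dark points.

\section{Generalizations for tori}\label{s:gen}
\subsection{Arbitrary sources and higher dimensions}
Let $P\subset\R^d/\Z^d$ have $m$ points. After a translation the source is $0$.

\begin{lemma}\label{l:rat}
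If $y$ is dark and $\tilde y\in\R^d$ is any lift of $y$, then $t\tilde y$ projects into $P$ for some rational $t\in(0,1)$.
\end{lemma}

\begin{proof}
Choose $i$ with $\tilde y_i\ne0$, and let $\mathbf e$ be a standard basis vector other than the $i$-th. Suppose that $t(\tilde y+n\mathbf e)$ projects to $p\in P$, with $n\in\Z$ and $0<t<1$. Then $t\tilde y_i\equiv p_i\bmod1$. So only finitely many pairs $(t,p)$ occur as $n$ varies. Let $L$ be a common denominator of the rational values of $t$ among them.

Two distinct multiples $n,n'$ of $L$ share a pair $(t,p)$. Then $t(n-n')\in\Z$, so $t$ is rational. Hence $tn\in\Z$, and $t\tilde y$ projects to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We divide the torus into \emph{types}. The points of finite order form one type. Two other points have the same type if their images in $\R^d/\Q^d$ are positive rational multiples of each other. By Lemma \ref{l:rat}, a dark point is hidden by the points of $P$ of its own type.

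Fix a type, and let $P'$ be the set of points of $P$ of this type. Put $m'=\#P'$. Since $t\mapsto t^{1+1/d}$ is superadditive, it suffices to show that any finite set of dark points of this type has at most $4(2^{d+2}m')^{1+1/d}$ elements.

\emph{Points of infinite order.} Fix a lift $\zeta\in\R^d$ of a point of the type. The lifts of a point $z$ of the type are the vectors $c(z)(\zeta+w)$ with $w\in W(z)$. Here $c(z)$ is a positive rational number and $W(z)$ is a coset of $c(z)^{-1}\Z^d$ in $\Q^d$. The coset $W(z)$ determines $z$. Lemma \ref{l:rat} says that for dark $y$
$$W(y)\subset\bigcup\{W(p):p\in P',\ c(p)<c(y)\}.$$
Multiply all these cosets by a common integer, so that they become congruence classes in $\Z^d$, with moduli $q(z)$ proportional to $1/c(z)$. The class of $y$ is then covered by the classes of the points $p\in P'$ with $q(p)>q(y)$.

For $Q=1,2,4,\dots$ apply Corollary \ref{c:count} on $\widehat\Z^d$, with $\varepsilon=(2Q)^{-d}$. For $f$ take the indicator function of the union of the classes with $q(p)>Q$. The number of dark points with $Q\le q(y)<2Q$ is at most $4U_Q^{1+1/d}$, where
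$$U_Q=2^d\sum_{q(p)>Q}\big(Q/q(p)\big)^d.$$
Since $\sum_QU_Q\le2^{d+1}m'$, the required bound follows.

\emph{Points of finite order.} Now let $q(z)$ be the order of $z$, and let $\Omega$ be the space of primitive vectors. A point $y=w_0/q$ of order $q$ determines the class $Y(y)$ of $w_0$ modulo $q$, and distinct points give distinct classes.

Suppose that $y$ is dark and that $w\in Y(y)$ is a primitive integer vector. Apply Lemma \ref{l:rat} to the lift $w/q$. We get a reduced fraction $0<j/n<1/q$ such that $jw/n$ projects to some $p\in P'$. As $w$ is primitive, $n=q(p)$, and $p$ and $j$ determine $w$ modulo $q(p)$.

Primitive integer vectors are dense in $\Omega$. So all classes $Y(y)$ with $y$ dark and $q(y)\ge Q$ lie in one finite union of classes, of measure at most
$$\sum_{q(p)>Q}\frac{q(p)}{Q}\cdot\frac2{q(p)^d}.$$
By Corollary \ref{c:count}, the number of dark points with $Q\le q(y)<2Q$ is at most $4U_Q^{1+1/d}$, where now
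$$U_Q=2^{d+1}\sum_{q(p)>Q}\big(Q/q(p)\big)^{d-1}.$$
Since $d\ge2$, we have $\sum_QU_Q\le2^{d+2}m'$. This proves the upper bound.

For optimality let $P$ be the $n$-torsion subgroup, so that $m=n^d$, and let $x$ have infinite order. As in the proof of Theorem \ref{t2}, the solutions of $(n-b)x+by=0$ with $0<b<n$ are dark from $x$. They are distinct, and their number is $\sum_{b<n}b^d\sim m^{1+1/d}/(d+1)$.
\end{proof}

\subsection{Rectangular rooms}

\begin{proof}[Proof of Corollary \ref{c4}]
After rescaling the axes the room is $[0,1]^2$. It unfolds to a torus with at most $4m+4$ absorbing points, and a dark pair of the room remains dark there. So Theorem \ref{t3} gives the upper bound.

For the lower bound place the source $x$ at the centre, and fix $n\ge2$. Put absorbers at all other points of $x+\frac1n\Z^2$ in the room; there are at most $(n+1)^2$ of them. Each set $x+\frac1q\Z^2$ is invariant under the reflections in the walls, and the mirror images of $x$ form $x+\Z^2$.

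Let $y\ne x$ be a point of the room in $x+\frac1q\Z^2$, with $q<n$. A ray from $x$ to $y$ unfolds to a segment from $x$ to $x+jw/q$, with $w\in\Z^2$ primitive and $j\ge1$. This segment first passes through $x+w/n$, which folds onto an absorber. So $y$ is dark. The room contains at least $\sum_{2\le q<n}q^2/2$ such points, and this sum has order $n^3$.
\end{proof}

\end{document}
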